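# Fractal quantum Hall phase diagrams are generic in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero temperature phase diagram of free fermions on $\mathbb Z^d$, $d\ge2$, in a uniform magnetic field. The hopping may be prescribed up to any finite range, and may be required to decay almost exponentially beyond it. For generic hopping we prove that the insulating phases are dense, that infinitely many of them accumulate at every gapless point, and that the spectrum is a Cantor set for a generic field. In particular, the isotropic cubic lattice has these properties once a generic, arbitrarily weak, distant hopping is added.

*Introduction.—* Osadchy and Avron [1] read the Hofstadter butterfly as a phase diagram whose pure phases are labeled by their Hall conductance. They asked what becomes of the Gibbs phase rule at zero temperature, and suggested that fractal diagrams, exceptional in classical systems, may be more common in quantum ones. Their evidence was a single two-dimensional model.

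That model reduces to a one-frequency operator on the line, and such operators are now well understood. Bellissard and Simon [2] proved Cantor spectrum for generic flux and anisotropy. Avila and Jitomirskaya [3] proved it for every irrational flux, solving the Ten Martini problem. Recently it was proved for typical analytic potentials [4,5].

In three dimensions, motion along the field tends to fill the Landau gaps. Halperin [6] observed that a periodic potential can reopen them, the resulting phases were labeled in [7], and butterflies were found numerically in strongly anisotropic crystals [8]. On the other hand, for a field in a coordinate plane the cubic lattice reduces to a two-frequency operator, whose spectrum can be a single interval even for Diophantine flux [9].

The known multidimensional operators with Cantor spectrum mostly rely on separation of variables [10,11], or on perturbation theory about a localized operator [12]. Simple noncommutative tori have real rank zero [13], so Cantor spectrum is generic in operator norm. That topology, however, gives no control of the decay of the hopping.

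We show that fractal diagrams are generic among short range magnetic Hamiltonians in every dimension, with no assumption of separability or anisotropy. The proof removes one dimension at a time. A weak field cuts the crystal into slabs, and a small change of the hopping cancels the tunneling between them exactly.

*The model.—* Let $\Theta$ be a real antisymmetric form on $\mathbb Z^d$, so that $2\pi\Theta_{ij}$ is the flux through an $(i,j)$ plaquette. On $\ell^2(\mathbb Z^d;\mathbb C^m)$ put

$$
(U^n\psi)(x)=e^{i\pi\Theta(n,x)}\psi(x-n),\qquad H(h,\Theta)=\sum_{n\in\mathbb Z^d}h_nU^n , \tag{1}
$$

where the $m\times m$ matrices $h_n$ satisfy $h_{-n}=h_n^*$. We measure the hopping by

$$
\|h\|=\sum_n|h_n|\,e^{\omega(|n|)} . \tag{2}
$$

Here $\omega$ is continuous, concave and increasing, with

$$
\omega(0)=0,\qquad \log r=O(\omega(r)),\qquad \int_1^\infty\frac{\omega(r)}{r^2}\,dr<\infty . \tag{3}
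$$

For example, $\omega(r)$ may grow like $r^{0.99}$ or like $r/\log^2r$.

Fix $R\ge0$ and prescribe $h_n$ for $|n|\le R$. Let $\mathcal X$ be the complete metric space of all $h$ of finite norm that take these values. When $m=1$ we may also require all $h_n$ to be real, and everything below holds for this choice of $\mathcal X$ too. The Hofstadter model on $\mathbb Z^d$, with a tail beyond range $R$, is the case $h_n=1$ for $|n|=1$ and $h_n=0$ for all other $|n|\le R$.

We use two standard facts. First, the spectrum of $H(h,\Theta)$ is continuous in $(h,\Theta)$ in the Hausdorff metric [14]. Second, when the chemical potential $\mu$ lies in a gap, the electron density is

$$
\rho=\sum_{I}k_I\,\mathrm{Pf}(\Theta_I). \tag{4}
$$

The sum is over even subsets $I\subset\{1,\dots,d\}$, and the integers $k_I$ are the Chern numbers of the Fermi projection, which are locally constant [15]. For $d=3$ they are a constant $k_\emptyset$ and the three Hall conductances [7]. The *pure phase* $P(k)$ is the open set of gapped points $(\Theta,\mu)$ with label $k=(k_I)$.

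*Pure phases and their boundaries.—* Our main result says that every metal is arbitrarily close to an insulator.

**Theorem:** *Let $d\ge2$. The triples $(h,\Theta,\mu)$, $h\in\mathcal X$, for which $\mu$ is not in the spectrum of $H(h,\Theta)$ form an open dense set. Those among them with $h$ of finite range and $\Theta$ rational are already dense.*

Call a property *generic* if it holds on a dense $G_\delta$ set.

**Generic phase rule:** *For generic $h\in\mathcal X$:*

1. *The spectrum of $H(h,\Theta)$ is a Cantor set for generic $\Theta$.*
2. *The union of the pure phases is open and dense in the $(\Theta,\mu)$ space.*
3. *Every neighborhood of every gapless point meets infinitely many pure phases.*

The last statement is the property called almost Wada of infinite order in [1]. We derive the rule from the Theorem by a Baire argument, as in [2].

**Proof:** Let $J$ be an open interval with rational endpoints. By the Theorem, the pairs $(h,\Theta)$ whose spectrum does not contain $J$ form an open dense set.

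To exclude isolated points, let $O_J$ be the union of two open sets: the set where the spectrum has at least two points in $J$, and the interior of the set where it has none. If $O_J$ missed an open set, then by continuity that set would contain a pair with rational $\Theta$ and exactly one spectral point $E$ in $J$. This $E$ is an eigenvalue of every Bloch matrix, since its spectral projection has constant rank. Choose a central shift $U^n$ with $|n|>R$. Adding $\epsilon(U^n+U^{-n})$ puts the interval $[E-2\epsilon,E+2\epsilon]$ in the spectrum, a contradiction. So $O_J$ is dense.

Intersecting over $J$ and applying the Kuratowski–Ulam theorem gives 1, and 2 follows. By continuity, a neighborhood of a gapless point meets the Cantor spectrum of some nearby $\Theta$, hence infinitely many gaps at that $\Theta$. The density strictly increases across spectrum, so by Eq. (4) these gaps have different labels. This gives 3. ∎

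The rest of the paper proves the Theorem. We first ignore the prescribed amplitudes and the reality condition, and restore both at the end.

*Rational fields.—* The induction needs a class of models that is closed under fixing one quasi-momentum. Let $G$ be a finitely generated abelian group of rank $d$, with word length $|n|$. Let $\sigma$ be a normalized $U(1)$-valued 2-cocycle, and let $U^n$ be unitaries with $U^nU^{n'}=\sigma(n,n')U^{n+n'}$. Denote by $\mathcal A$ the $*$-algebra of series $a=\sum a_nU^n$, $a_n\in\mathbb C$, for which all the norms

$$
\|a\|_s=\sum_n|a_n|e^{s\omega(|n|)},\qquad s\ge0, \tag{5}
$$

are finite. These norms are submultiplicative. We write $\mathrm{Tr}\,a=a_0$, and use that $\omega(Cr)\le C\omega(r)$ for $C\ge1$.

Put $c(n,n')=\sigma(n,n')/\sigma(n',n)$, and let $\Lambda=\{n: c(n,\cdot)=1\}$ label the central shifts. We always assume that $\Lambda$ has finite index in $G$. The model (1) with rational $\Theta$ is the case $G=\mathbb Z^d\times(\mathbb Z/m)^2$, because the clock and shift matrices generate the $m\times m$ matrices.

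An *additional field* is an antisymmetric bi-additive map $B:G\times G\to\mathbb Q$. It replaces $\sigma$ by $\sigma_B=\sigma e^{i\pi B}$. This changes the product, but not the space $\mathcal A$, its norms, or the adjoint.

We say that a pair $(\sigma,h)$ with $h=h^*$ *can be deformed* to have some property if, for all $s$ and $\epsilon$, some pair $(\sigma_B,h')$ with $h'=h'^*$ and $|B|+\|h'-h\|_s<\epsilon$ has it.

**Proposition:** *If $d\ge2$, every pair can be deformed to one with $h$ invertible.*

We collect five elementary facts.

(i) *Invertibility.* The irreducible unitary representations $\pi$ have dimension $q=|G/\Lambda|^{1/2}$ and are determined by their restriction to the center. An element is invertible if and only if every $\pi(a)$ is. This holds in $\mathcal A$ and in each of its Banach completions.

Indeed, each completion is a free module of finite rank over its center. Since $\omega(r)/r\to0$, all characters of the center are unitary, and the quotient at each character is a full matrix algebra. Now apply Gelfand's theorem to the determinant of left multiplication by $a$. (A general version is in [16].)

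(ii) *Continuity.* By dominated convergence, the product is jointly continuous in its two factors and in $B$, in each norm. By the Neumann series, invertibility is then an open condition on $(a,B)$, and the inverse is continuous. In particular, an invertible $h$ can be truncated to finite support.

(iii) *Slices.* Let $u\in\Lambda$ have infinite order, and let $Z$ be $U^u$ times a phase. Setting $Z$ equal to a number of modulus one gives an algebra of the same type for $G/\mathbb Zu$, of rank $d-1$. We call it a *slice*. Its representations are those of $\mathcal A$ in which $Z$ has the given value.

Additional fields on the slice are the fields $B$ with $B(u,\cdot)=0$, and the quotient map does not depend on such a $B$. A self-adjoint element of the slice lifts to a self-adjoint element of no larger norm: choose shortest representatives and take the real part.

(iv) *Torsion.* The torsion subgroup $\Lambda_0$ of $\Lambda$ does not depend on $B$. The minimal projections in the span of the $U^n$, $n\in\Lambda_0$, split $\mathcal A$ into finitely many algebras for $G/\Lambda_0$. By (ii), the Proposition can be proved for these summands one after another. So we assume that $\Lambda$ is torsion-free.

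The representations are then $\pi_p(U^n)=e^{2\pi ip(n)}\pi_0(U^n)$, with $p\in\mathrm{Hom}(G,\mathbb R)$. Their classes form the Brillouin torus $\mathbb T$, and $\mathrm{Tr}\,a$ is the average of $q^{-1}\mathrm{tr}\,\pi_p(a)$ over $\mathbb T$. For $\xi\in\mathrm{Hom}(G,\mathbb R)$, differentiation in the direction $\xi$ is $\partial_\xi a=2\pi i\sum\xi(n)a_nU^n$.

(v) *General position.* Take the real and imaginary parts of $U^n$, with $n$ running over representatives of $G/\Lambda$. Their images under any $\pi_p$ span the Hermitian matrices. Hermitian matrices of corank one form a hypersurface, those of higher corank have codimension at least 4, and those with a repeated eigenvalue have codimension 3.

By parametric transversality, an arbitrarily small perturbation from this finite-dimensional family achieves either of the following. For $d=2$, it makes $0$ a regular value of $\det\pi_p(h)$. Alternatively, it makes all eigenvalues of $\pi_p(h)$ simple along a given circle in $\mathbb T$.

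*Absorption.—* It is convenient to replace $h$ by a unitary that differs from $1$ only near the Fermi surface. Let $h$ and $\chi$ be self-adjoint, with $h+i\chi^2$ invertible, and put

$$
g=(h+i\chi^2)^{-1},\qquad S=1-2i\chi g\chi . \tag{6}
$$

This is the familiar scattering matrix of a system coupled to leads [17].

**Lemma 1:** *$S$ is unitary, and for every $\pi$*

$$
\det\pi(h)=\det\pi(h+i\chi^2)\,\det\pi\Big(\frac{1+S}{2}\Big). \tag{7}
$$

*Let $S_1$ be a unitary such that $X=SS_1^*$ satisfies $\|X-1\|_s<1$. Then $W=-i(1-X)(1+X)^{-1}$ is self-adjoint, and*

$$
\det\pi(h+\chi W\chi)=\det\pi(h+i\chi^2)\,\det\pi\big((1+iW)X\big)\,\det\pi\Big(\frac{1+S_1}{2}\Big). \tag{8}
$$

**Proof:** Unitarity follows from $g^*-g=2ig^*\chi^2g=2ig\chi^2g^*$. For any self-adjoint $W$, write $h+\chi W\chi=g^{-1}+\chi(W-i)\chi$ and use $\det(1+ab)=\det(1+ba)$. This factors the determinant into $\det\pi(g^{-1})$ times the determinant of

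$$
1+(W-i)\chi g\chi=\tfrac12\big[(1-iW)+(1+iW)S\big].
$$

For $W=0$ we get Eq. (7). For the stated $W$ we have $1-iW=(1+iW)X$ and $S=XS_1$, which gives Eq. (8). ∎

Thus any small unitary change of $S$ can be imitated by a small change of the hopping.

*Removing a dimension.—* Suppose that the Fermi surface misses a plane in the Brillouin zone. In a suitable field of order $1/N$, the momentum transverse to that plane acts as a position coordinate. The crystal then breaks into slabs, of thickness of order $N$, separated by insulating walls. The construction below is related to Rieffel's projections [18] and to the analysis near rational flux by Helffer and Sjöstrand [19]. We need an exact decoupling, however, and an asymptotic one would not suffice.

We first choose the field. Let $u,e$ be the first two vectors of a basis of $\Lambda$, and let $\zeta,\xi:G\to\mathbb Q$ be the corresponding coordinates. Thus $\zeta(u)=\xi(e)=1$ and $\zeta(e)=\xi(u)=0$.

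The character $e^{2\pi i\zeta}$ is trivial on $\Lambda$, and $c$ is nondegenerate on $G/\Lambda$. So $e^{2\pi i\zeta}=c(f,\cdot)$ for some $f\in G$. Since $c(f,f)=1$, the number $\zeta(f)$ is an integer. Subtracting a multiple of $u$ from $f$, we arrange $\zeta(f)=0$. For large $N$ put

$$
v=f+Ne,\qquad L=\xi(v)=N+\xi(f),\qquad B_N(n,n')=\frac{\zeta(n)\xi(n')-\xi(n)\zeta(n')}{L}. \tag{9}
$$

Then $B_N(v,\cdot)=-\zeta$ and $B_N(u,\cdot)=\xi/L$. Let $Z$ and $Y$ be $U^u$ and $U^v$ times phases.

We allow a further field $B'$ with

$$
B'(v,\cdot)=0,\qquad |B'|\le1/N, \tag{10}
$$

and put $B=B_N+B'$ and $\beta=B(u,\cdot)$. For the cocycle $\sigma_B$, the element $Y$ is central, and

$$
ZU^n=e^{2\pi i\beta(n)}U^nZ,\qquad\beta(u)=0,\qquad\beta(v)=1,\qquad|\beta(n)|\le C|n|/N. \tag{11}
$$

In particular $\beta$ takes integer values on the new central lattice $\Lambda_B$. Hence

$$
\Lambda_B=\mathbb Zv\oplus(\Lambda_B\cap\ker\beta). \tag{12}
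$$

Given a representation $\pi$ for $\sigma_B$, let $\tilde\pi$ be the one with $\tilde\pi(Y)=1$ that agrees with $\pi$ on the second summand.

**Lemma 2:** *Suppose that $h$ is invertible on the slice $Z=-1$ for $\sigma$. Given $s$ and $\epsilon$, there are $s'$, $\delta>0$ and $N_0$ with the following property. Let $N\ge N_0$, let $B'$ satisfy Eq. (10), and let $h'$ be self-adjoint with $\|h'-h\|_{s'}\le\delta$. Then there is a self-adjoint $h''$ with $\|h''-h'\|_s<\epsilon$ such that, for $\sigma_B$,*

$$
\det\pi(h'')=w(\pi)\,\det\tilde\pi(h'), \tag{13}
$$

*where $w$ is a smooth function on the Brillouin torus with no zeros.*

In words, the Fermi surface of $h''$ is an exact cylinder over one slice of the Fermi surface of $h'$.

**Proof:** Choose a small $\eta>0$ such that $h$ is invertible on the slices $Z=e^{i\theta}$ with $\pi-3\eta\le|\theta|\le\pi$.

By Eq. (3) there is a real even function $\chi_0$ on $\mathbb R$ that is positive on $|\theta|\le\pi-3\eta$, vanishes for $|\theta|\ge\pi-2\eta$, and has Fourier transform $O(e^{-s\omega})$ for every $s$ [20]. Define functions on the circle by

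$$
\chi(e^{i\theta})=\chi_0(\theta),\qquad F_b(e^{i\theta})=\chi_0(\theta+2\pi b)\chi_0(\theta),\qquad|\theta|\le\pi .
$$

The elements $\chi=\chi(Z)$ and $F_b(Z)$ of $\mathcal A$ do not depend on $B$. Their norms are bounded uniformly in $b$, and $F_b=0$ for $|b|\ge1-2\eta/\pi$.

In every representation for $\sigma$, either $\chi$ is a nonzero scalar or $h$ is invertible. So $h+i\chi^2$ has an inverse $g_0$. By (ii), for small $\delta$ and large $N_0$, the element $h'+i\chi^2$ has an inverse $g$ for $\sigma_B$. Moreover $\|g-g_0\|_{s'}\to0$ as $\delta\to0$ and $N_0\to\infty$. Let $S=1-2i\chi g\chi$. From now on all products are those of $\sigma_B$.

By Eq. (11),

$$
\chi U^n\chi=\sum_{j\in\mathbb Z}U^nF_{\beta(n)-j}(Z).
$$

One should think of $j$ as the number of walls that are crossed. Define a linear map $\mathcal K$ by

$$
\mathcal K(U^n)=\sum_{j\in\mathbb Z}Y^{-j}U^nF_{\beta(n)-j}(Z), \tag{14}
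$$

and put $S_1=1-2i\mathcal K(g)$. Clearly $S_1=S$ on the slice $Y=1$.

We first show that $S_1$ is close to $S$. If $|\beta(n)|<2\eta/\pi$, only $j=0$ contributes, and $\mathcal K(U^n)=\chi U^n\chi$. This covers all $|n|\le N/C$. For the remaining $n$ at most two values of $j$ contribute, and $|j|\le|\beta(n)|+1\le C|n|/N$. Since $|v|\le CN$, we get $|n-jv|\le C|n|$. Therefore $\mathcal K$ maps $\mathcal A$ into itself, and with $s'=Cs$,

$$
\|S_1-S\|_s\le C_s\sum_{|n|>N/C}|g_n|e^{s'\omega(|n|)} . \tag{15}
$$

The constants do not depend on $N$, $B'$ or $h'$. The right side is at most $C_s$ times the sum of $\|g-g_0\|_{s'}$ and the tail of $g_0$. It tends to zero as $\delta\to0$ and $N_0\to\infty$.

Next we show that $S_1$ has an exact continuous symmetry. Let $A$ be a continuous real function on the circle with $A(e^{i\theta})=\theta$ for $|\theta|\le\pi-2\eta$. Define automorphisms of the $C^*$-completion by

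$$
\gamma_t(U^n)=e^{2\pi it\beta(n)}\,e^{-itA(Z)}\,U^n\,e^{itA(Z)} .
$$

They fix $Z$ and the central shifts in $\ker\beta$, and $\gamma_t(Y)=e^{2\pi it}Y$. On the support of $F_{\beta(n)-j}$ we have

$$
A(e^{2\pi i\beta(n)}z)-A(z)=2\pi(\beta(n)-j).
$$

Hence $\gamma_t$ multiplies $U^nF_{\beta(n)-j}(Z)$ by $e^{2\pi ijt}$. The factor $Y^{-j}$ in Eq. (14) cancels this phase, so $\gamma_t(S_1)=S_1$.

If $\pi(Y)=e^{2\pi it}$, then $\pi\circ\gamma_{-t}$ represents the class $\tilde\pi$. It follows that

$$
\pi(S_1)=\tilde\pi(S_1)=\tilde\pi(S).
$$

In particular $S_1$ is unitary.

Apply Lemma 1 to $h'$ and put $h''=h'+\chi W\chi$. Since $\|S\|_s$ stays bounded, Eq. (15) makes $X-1$, and hence $h''-h'$, as small as we wish. Comparing Eq. (8) for $\pi$ with Eq. (7) for $\tilde\pi$ gives Eq. (13). ∎

*Two dimensions.—* The Proposition is false for $d=1$, where simple Fermi points are stable. The case $d=2$ therefore needs its own argument. Here Eq. (10) forces $B'=0$. Write $\sigma_N$ for $\sigma_{B_N}$, and $q_N$ for the dimension of its representations.

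By Eq. (12), the central lattice of $\sigma_N$ has a basis $u_N,v$ with $\xi(u_N)=0$ and $M:=\zeta(u_N)>0$. Since $U^{u_N}$ commutes with $U^e$, the ratio $M/L$ is an integer. If $D$ is a common denominator of the values of $\xi$, then $DLu$ is central for $\sigma_N$. The index of a sublattice of $G$ is proportional to its area in the coordinates $(\zeta,\xi)$. Altogether,

$$
L\le M\le DL,\qquad q_N^2=q^2LM . \tag{16}
$$

A slice of $U^{u_N}$ is a circle $p+t\xi$, of period $1/L$ in $t$. A slice of $Y$ is a circle $p+t\zeta$, of period $1/M$.

Call a slice *primitive* if it is defined by a primitive vector of the central lattice.

**Lemma 3:** *For $d=2$, every pair can be deformed to one that is invertible on a primitive slice.*

**Proof:** By (v), we may assume that $h$ has finite support and that its Fermi curve $\mathcal F=\{\det\pi_p(h)=0\}$ is a finite union of disjoint smooth circles. Disjoint circles on a torus are contractible or parallel. So there is a primitive $u\in\Lambda$ such that $p(u)$ has a single-valued branch near $\mathcal F$. Choose a smooth real function $\varphi$ on $\mathbb T$ that equals this branch near $\mathcal F$. We regard $\varphi$ as a central element with rapidly decaying coefficients.

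Complete $u$ to a basis $u,e$, and take $B_N$ from Eq. (9). Expanding $\sin\pi B_N$ in the commutator for $\sigma_N$ gives, in the norm $\|\cdot\|_0$,

$$
2\pi iL\,[\varphi,h]\longrightarrow\partial_\zeta\varphi\,\partial_\xi h-\partial_\xi\varphi\,\partial_\zeta h=:\partial_\xi h+b\qquad(N\to\infty). \tag{17}
$$

The products on the right are those of $\sigma$. Near $\mathcal F$ we have $\partial_\zeta\varphi=1$ and $\partial_\xi\varphi=0$, so $b$ vanishes there.

Choose a smooth real function $\psi$ on $\mathbb T$, positive on $\mathcal F$, with $b\psi=0$. For $|E|\le\delta$, with $\delta$ small, $h-E+i\psi$ is invertible. Then $b=b_E(h-E)$, where $b_E=b(h-E+i\psi)^{-1}$. By (ii), the same identity holds for $\sigma_N$ up to an error $o(1)$, uniformly in $E$.

Now let $y$ be a unit eigenvector of a Bloch matrix of $h$ for $\sigma_N$, with eigenvalue $|E|\le\delta$. Both $[\varphi,h]$ and $b_E(h-E)$ have zero expectation in $y$. By Eq. (17), the expectation of $\partial_\xi h$ is $o(1)$, uniformly.

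Fix a slice of $U^{u_N}$. Along it, each of the $q_N$ eigenvalues moves with speed $o(1)$ while it lies in $[-\delta,\delta]$. By Eq. (16), they cover a subset of this interval of measure $o(1)\,q_N/L=o(1)$. Thus $h-E$ is invertible on the slice for some $|E|\le\delta$. ∎

Say that a pair has *$r$ sheets* if $h$ has finite support and $\Lambda$ has a basis $u,e$ such that:

- $h$ is invertible on some slice of $U^u$;
- on every slice of $U^e$, the real function $\det\pi_p(h)$ has exactly $r$ zeros, all simple.

A pair with no sheets is invertible. We remove sheets two at a time, as in the nesting mechanism of [6]. The bookkeeping is done by counting complex zeros, in the spirit of [21].

**Lemma 4:** *For $d=2$, a pair that is invertible on a primitive slice can be deformed to a pair with finitely many sheets. A pair with $r>0$ sheets can be deformed to one with fewer.*

**Proof:** We may take $h$ of finite support, and normalize $Z$ so that the invertible slice is $Z=-1$. Fix $s$ and $\epsilon$. Take $s',\delta,N_0$ from Lemma 2, decreasing $\delta$ and increasing $s'$ as needed so that $\delta\le\epsilon$ and $s'\ge s$. Let $N\ge N_0$.

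By (v), there is a finitely supported $h_1$, arbitrarily close to $h$, whose eigenvalues for $\sigma_N$ are simple along the circle $Y=1$. They are then real-analytic periodic functions of $t$. So for all but finitely many $E$, the determinant of $h_1-E$ has only simple zeros on this circle, say $r'$ of them.

For such an $E$ with $|E|<\delta/2$, apply Lemma 2 to $h'=h_1-E$. By Eq. (13), the determinant of $h''$ has the same $r'$ simple zeros on every slice of $Y$, and $h''$ is invertible on some slice of $U^{u_N}$. Both properties survive truncation. We obtain a pair with $r'$ sheets, in the basis $u_N,v$. This proves the first statement.

Now suppose that $(\sigma,h)$ has $r>0$ sheets in the basis $u,e$. We must choose $E$ so that $r'<r$.

The function $t\mapsto\det\pi_{p+t\zeta}(h)$ is entire, and real on the real axis. There is $y>0$ such that, for every $p$, it has no non-real zeros with $|\mathrm{Im}\,t|\le y$. Otherwise, by compactness, conjugate pairs of zeros would converge to a multiple real zero. Hence the two elements $h^\pm=\sum e^{\mp2\pi y\zeta(n)}h_nU^n$ are invertible. Put

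$$
\mathcal I(\sigma,h)=\frac1{2\pi i}\,\mathrm{Tr}\big[(h^-)^{-1}\partial_\zeta h^--(h^+)^{-1}\partial_\zeta h^+\big].
$$

Whenever $h^\pm$ are invertible, the number of zeros per period in the strip $|\mathrm{Im}\,t|<y$ is independent of $p$. Average the argument principle over $p$. The number of zeros is then the product of the period, the dimension of the representations, and $\mathcal I$.

For $\sigma$ the period is $1$, so $r=q\,\mathcal I(\sigma,h)$. For $\sigma_N$ and $h-E$ the number is

$$
\frac{q_N}{M}\,\mathcal I(\sigma_N,h-E),\qquad\text{and}\qquad\frac{q_N}{M}\le q
$$

by Eq. (16). By (ii), $\mathcal I(\sigma_N,h-E)$ is close to $\mathcal I(\sigma,h)$ when $\delta$ is small, $|E|\le\delta$ and $N$ is large. The number of zeros is an integer, so it is at most $r$. With $N$ fixed, the same bound holds for $h_1-E$ if $h_1$ is close enough to $h$.

If $h_1$ is invertible on $Y=1$, take $E=0$, so that $r'=0$. Otherwise some eigenvalue $\lambda(t)$ vanishes somewhere on this circle. Its speed is bounded independently of $N$, and its period is $1/M$. For large $N$ its maximum $E_*=\lambda(t_*)$ therefore lies in $[0,\delta/4]$.

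At $E=E_*$ the determinant has a zero of order at least two at $t_*$. For $E$ slightly above $E_*$ there are still at least two zeros near $t_*$. None of them is real, because $\lambda<E$ and the other eigenvalues stay away from $E$ near $t_*$. So $r'\le r-2$. ∎

Lemma 3, followed by finitely many applications of Lemma 4, proves the Proposition for $d=2$.

*Higher dimensions.—* Let $d\ge3$, and assume the Proposition in rank $d-1$. We use it twice.

First choose a primitive $u\in\Lambda$. Apply the Proposition to the slice $Z=-1$, and lift the perturbation by (iii). This deforms the pair to one that is invertible on that slice. The vector $u$ is still primitive in the new central lattice. Indeed, the added field satisfies $B(u,\cdot)=0$, so it also annihilates any $u_0$ with $ju_0=u$, and such a $u_0$ is central now only if it was central before.

Next fix $s$ and $\epsilon$. Take $s',\delta,N_0$ from Lemma 2 for the new pair, and fix a large $N\ge N_0$. Apply the Proposition to the slice $Y=1$ of $(\sigma_{B_N},h)$. After lifting, we obtain $B'$ satisfying Eq. (10), and $h'$ arbitrarily close to $h$ in $\|\cdot\|_{s'}$, such that $h'$ is invertible on $Y=1$ for $\sigma_{B_N+B'}$.

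By Eq. (13) and (i), $h''$ is invertible. This proves the Proposition. ∎

*Real hopping.—* For $m=1$, a self-adjoint $h$ has real amplitudes exactly when it is invariant under $U^n\mapsto U^{-n}$. More generally, let $\iota$ be an involutive $*$-automorphism that sends each $U^n$ to a multiple of $U^{-n}$. It is an automorphism for every $\sigma_B$. We check that the Proposition holds within the $\iota$-invariant elements.

In (iv), $\iota$ permutes the summands. On a pair of exchanged summands, use the unrestricted Proposition for one and transport the result to the other. A fixed summand inherits $\iota$.

Choose the phases so that $\iota Z=Z^*$ and $\iota Y=Y^*$. The slices at $\pm1$ then inherit $\iota$, and lifts from them can be averaged over $\iota$. The slice in Lemma 3 was arbitrary, so we take one of these. In Lemma 4, excluding finitely many more values of $E$ makes one of these slices of $U^{u_N}$ invertible.

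In Lemma 2, the evenness of $\chi_0$ gives $\iota\chi=\chi$ and $\iota F_b(Z)=F_{-b}(Z)$. So $\mathcal K$ commutes with $\iota$, and $h''$ is invariant whenever $h'$ is.

It remains to check (v). The map $\iota$ acts on $\mathbb T$ as a point reflection, with finitely many fixed points. At any other point, invariant elements still give all Hermitian matrices: multiply by a real central trigonometric polynomial that equals $1$ there and $0$ at the mirror point, and symmetrize. Transversality therefore applies outside small neighborhoods of the fixed points.

At a fixed point, $\iota$ acts as conjugation by a unitary, and invariant elements give all Hermitian matrices that commute with it. So a preliminary small perturbation makes $\pi_p(h)$ invertible, with simple eigenvalues, at the fixed points and hence near them. This suffices for both uses of (v).

*Restoring the prescribed amplitudes.—* We now finish the proof of the Theorem. Openness follows from the continuity of the spectrum. For density we may start from $h\in\mathcal X$ of finite range and $\Theta$ rational. Put $a=H-\mu$.

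Let $\Pi$ be truncation to $|n|\le R$. Let $V$ be the finite-dimensional real space of self-adjoint elements with $\Pi x=x$, taken $\iota$-invariant in the real case. If $ax=0$ for a nonzero $x\in V$, then $\mu$ is an eigenvalue of the finite matrix $\Pi H\Pi$. After a small shift of $\mu$ this does not happen. The linear map $x\mapsto\Pi(xa^2+a^2x)$ is then invertible on $V$, because

$$
\mathrm{Tr}\big[x(xa^2+a^2x)\big]=2\,\mathrm{Tr}\big[(ax)^*ax\big]>0\qquad(x\ne0).
$$

The Proposition gives a small $B$, and a finitely supported $a'$ close to $a$ that is invertible for $\sigma_B$. Consider the equation

$$
\Pi\big[(1+ax)^*a'(1+ax)\big]=\Pi a,\qquad x\in V, \tag{18}
$$

with the products of $\sigma_B$. At $(a',B)=(a,0)$ it is solved by $x=0$, and its derivative in $x$ is the invertible map above. By the implicit function theorem it has a solution $x$ that tends to $0$ as $(a',B)\to(a,0)$.

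The element in brackets is self-adjoint, finitely supported, invertible and close to $a$. By Eq. (18) it has the prescribed amplitudes, and it is real if $h$ is required to be. Adding $\mu$ to it gives a Hamiltonian in $\mathcal X$, at a nearby rational field, with $\mu$ in a gap. ∎

*Open questions.—* The Theorem does not decide whether the cubic lattice with nearest neighbor hopping alone has Cantor spectrum for a generic field. Nor does it cover exponentially decaying tails, since the cutoff in Lemma 2 requires Eq. (3). Genericity is in the sense of Baire throughout. We obtain no lower bound on the gaps, and no statement about almost every field or about the measure of the pure phases.
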